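\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bim}[3]{{}_{#1}{#2}_{#3}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Bimod}{\operatorname{Bimod}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ot}{\otimes}
\newcommand{\actson}{\curvearrowright}

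\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
{\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE \bf An elementary realization of the representation category of a compact group as the bimodule category of a II$_\mathbf{1}$ factor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Falgui\`eres and Vaes proved that every second countable compact group $G$ has a minimal action on a II$_1$ factor $M$ such that the finite index bimodules over $M^G$ form exactly the representation category of $G$. We give a short and self-contained proof. Our factor is a crossed product twisted by a randomly chosen scalar $2$-cocycle, and the only rigidity theorem that we use is the relative property (T) of $\Z^2 < \Z^2 \rtimes \SL(2,\Z)$.
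\end{abstract}

\section{Introduction and statement of the main result}

The bimodules of finite Jones index over a II$_1$ factor $P$ form a C$^*$-tensor category $\Bimod(P)$, from which one can read off the outer automorphism group, the fundamental group and the finite index subfactors of $P$. It is easy to build factors having a given family of bimodules. For instance, a minimal action $G \actson M$ of a compact group embeds $\Rep(G)$ into $\Bimod(M^G)$, see \cite{Ro}. The hard part is to show that there are no other bimodules.

The first complete computations came out of Popa's deformation/rigidity theory. Building on the work of Ioana, Peterson and Popa on amalgamated free products \cite{IPP}, Vaes proved in \cite{V1} that $\Bimod(P)$ can be trivial. Falgui\`eres and Vaes then realized $\Rep(G)$ for every second countable compact group $G$ in \cite{FV}, and Falgui\`eres and Raum realized all finite C$^*$-tensor categories in \cite{FR}. Explicit computations for generalized Bernoulli actions were made in \cite{V2,DV}. Factors all of whose embeddings into their own amplifications are trivial were constructed in \cite{D2,PV} and recently by Fern\'andez Quero, Ioana and Tan in \cite{FIT}. The latter combine \cite{IPP} with a strengthening of Popa's theorem on coarse hyperfinite subfactors.

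We give a new proof of \cite[Theorem 1.1]{FV}. It yields a slightly stronger statement, in which only one of the two dimensions of the bimodule is assumed to be finite.

\begin{theo}\label{thm.main}
Every second countable compact group $G$ admits a minimal action on a II$_1$ factor $M$ with separable predual such that $P := M^G$ has the following property. Each $P$-$P$-bimodule $\cH$ with $\dim(\cH_P) < \infty$ is isomorphic with $\Mor(H_\pi,\rL^2(M))$ for a finite dimensional unitary representation $\pi$ of $G$, which is unique up to unitary equivalence.

The functor $\pi \mapsto \Mor(H_\pi,\rL^2(M))$ is an equivalence between the C$^*$-tensor categories $\Rep(G)$ and $\Bimod(P)$.
\end{theo}

The proof in \cite{FV} rests on two substantial results: the structure of rigid subalgebras of amalgamated free products \cite{IPP}, and the generic freeness of fusion algebras over the hyperfinite II$_1$ factor \cite[Theorem 5.1]{V1}. These are followed by an analysis of a bimodule over several subfactors. We need none of this, and we use neither malleable deformations nor intertwining-by-bimodules. Like \cite{FV}, we obtain an existence theorem.

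The idea is that \emph{an embedding has to preserve eigenvalues}. Our factor $M$ is an increasing union of subalgebras $N_n$ and contains a twisted group von Neumann algebra $Q$, in which we single out unitaries $(u_g)_{g \in \Z^2}$. Let $\psi$ embed $Q$ into an amplification of $M$. By the relative property (T), the function $g \mapsto \psi(u_g)$ is uniformly close to one of countably many functions with values in matrices over some $N_n$. Only after these functions have been listed do we choose, at random, the eigenvalues of the next eigenvectors of $(\Ad u_g)_{g \in \Z^2}$ in $Q$. Parseval's identity shows that $(\Ad \psi(u_g))_{g \in \Z^2}$ can have these eigenvalues only if $\psi$ and the inclusion map have a nonzero intertwiner on $\Z^2$, up to a character. From there, short algebraic arguments show that $\psi$ is trivial on $Q$ and that every embedding of $P$ is standard.

Several ingredients are borrowed. Combining property (T) with separability goes back to \cite{Co,P1}. It was applied to twisted group algebras of $\Z^2 \rtimes \SL(2,\Z)$ in \cite{NPS}, and \cite{FIT} uses it, as we do, to reduce all unwanted embeddings to a countable list. Twisted group algebras of affine groups without finite dimensional representations appear in \cite{V1,FV}. Our Definition \ref{def.negligible} is a variant of the height of \cite{IPV}. The action of $G$ is modeled on the quotients of Bernoulli actions in \cite{P2} and on the constructions of factors with prescribed symmetries in \cite{D1,PV}; see \cite{NV} for coinduction in this context. The last step of the proof, where $\psi$ is compared with $\psi \circ \psi_\pi$, follows the last step of \cite{FV}. Our contribution is the random eigenvalue argument and a construction to which it applies.

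\section{Preliminaries}

\subsection{Notational conventions}

For a tracial von Neumann algebra $(M,\tau)$, we write $M^m := \M_m(\C) \ot M$. We denote by $\Tr$ the product of $\tau$ with the unnormalized matrix trace, and put $\langle \xi,\eta \rangle = \Tr(\xi^* \eta)$ for matrices of any shape. Homomorphisms between von Neumann algebras are normal. Over a II$_1$ factor $P$, every nonzero bimodule of finite right dimension has the form $\bim{\psi(P)}{p(\C^m \ot \rL^2(P))}{P}$ for a unital $*$-homomorphism $\psi : P \to pP^mp$.

If $\xi \in \C^m \ot \rL^2(M)$, then $\xi^* \xi$ is a positive operator affiliated with $M$. Suppose that it commutes with a set of unitaries having trivial commutant in $M$. Then its spectral projections are scalar, so that $\xi$ is a multiple of an isometry in $\C^m \ot M$.

An \emph{eigenvector} of a group representation is a nonzero vector spanning an invariant line. For a function $f$ on $\Z^2$, we write $\Av_l f(g) := l^{-2} \sum_{g \in \{1,\ldots,l\}^2} f(g)$.

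\subsection{Minimal actions and bimodule categories}

A continuous action $\alpha$ of a compact group $G$ on a II$_1$ factor $M$ is \emph{minimal} if it is faithful and $P := M^G$ satisfies $P' \cap M = \C 1$. For $\pi \in \Rep(G)$, let $\cH(\pi)$ be the $P$-$P$-bimodule of $(\pi \ot \alpha)$-invariant vectors in $H_\pi \ot \rL^2(M)$. The space $\Mor(H_\pi,\rL^2(M))$ of equivariant linear maps is canonically $\cH(\overline{\pi})$. The two functors thus differ only by the duality of $\Rep(G)$, and we work with $\cH$.

For our action, we will write down unitaries $Y_\pi \in \B(H_\pi) \ot M$ satisfying
\begin{equation}\label{eq.Y}
(\id \ot \alpha_r)(Y_\pi) = Y_\pi (\pi(r) \ot 1) \quad\text{for all}\;\; r \in G \; .
\end{equation}
They define $*$-homomorphisms $\psi_\pi : P \to \B(H_\pi) \ot P : \psi_\pi(a) = Y_\pi(1 \ot a)Y_\pi^*$. We include a proof of the following classical fact \cite{Ro}.

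\begin{prop}\label{prop.functor}
Let $G \actson M$ be minimal, with unitaries $Y_\pi$ as in \eqref{eq.Y} for all $\pi \in \Rep(G)$. Then $\cH : \Rep(G) \to \Bimod(P)$ is a fully faithful unitary tensor functor.
\end{prop}
\begin{proof}
Multiplication by $Y_\pi$ identifies $\cH(\pi)$ with $\bim{\psi_\pi(P)}{(H_\pi \ot \rL^2(P))}{P}$. Taking adjoints identifies its contragredient with $\cH(\overline{\pi})$. So both dimensions of $\cH(\pi)$ equal $\dim \pi$.

A bimodular map $\cH(\pi) \to \cH(\rho)$ is therefore multiplication by $Y_\rho^* b Y_\pi$, where $b \in \B(H_\pi,H_\rho) \ot P$ intertwines $\psi_\pi$ and $\psi_\rho$. By minimality, $Y_\rho^* b Y_\pi = b_0 \ot 1$. By \eqref{eq.Y}, the $G$-invariance of $b$ means that $b_0$ intertwines $\pi$ and $\rho$.

The $P$-valued scalar product of bounded vectors $\xi,\xi' \in \cH(\pi)$ is $\xi^* \xi'$. Hence $\xi \ot \eta \mapsto \xi_{13}\eta_{23}$ defines an isometry $\cH(\pi) \ot_P \cH(\rho) \to \cH(\pi \ot \rho)$. Its range contains $(Y_\pi^*)_{13}(H_\pi \ot \cH(\rho)) = \cH(\pi \ot \rho)$. These unitaries are natural and associative.
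\end{proof}

\subsection{Relative property (T)}

The pair $\Z^2 < \Z^2 \rtimes \SL(2,\Z)$ has the relative property (T), see \cite[Theorem 4.2.2]{BHV}. This means that there are a finite set $F \subset \Z^2 \rtimes \SL(2,\Z)$ and $\varepsilon > 0$ such that every unitary representation with a unit vector moved less than $\varepsilon$ by $F$ has a nonzero $\Z^2$-invariant vector. As $\Z^2$ is normal, this applies to the orthogonal complement of the $\Z^2$-invariant vectors in any representation. So every positive definite function $\varphi$ satisfies
\begin{equation}\label{eq.T}
\sup_{g \in \Z^2} \re(\varphi(e) - \varphi(g)) \leq 4\varepsilon^{-2} \max_{\gamma \in F} \re(\varphi(e) - \varphi(\gamma)) \; .
\end{equation}

\begin{lemm}\label{lem.uniform}
Let $\Gamma_0$ be a group containing $\Z^2 \rtimes \SL(2,\Z)$ and let $Q_0$ be a twisted group von Neumann algebra of $\Gamma_0$, with canonical unitaries $u_\gamma$. Let $(M,\tau)$ be tracial, $\psi : Q_0 \to M^m$ a possibly non-unital $*$-homomorphism, and $\phi_n : Q_0 \to M^m$ completely positive contractions. If $\|\phi_n(u_\gamma) - \psi(u_\gamma)\|_2 \to 0$ for every $\gamma \in \Gamma_0$, then the convergence is uniform on $\Z^2$.
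\end{lemm}
\begin{proof}
Put $\varphi_n(\gamma) = \Tr(\phi_n(u_\gamma)^* \psi(u_\gamma))$. The cocycle cancels in
$$\varphi_n(\gamma^{-1}\gamma') = \Tr\bigl(\psi(u_{\gamma'}) \, \phi_n(u_{\gamma'}^* u_\gamma) \, \psi(u_\gamma)^*\bigr) \; ,$$
so $\varphi_n$ is positive definite by complete positivity. We have $\varphi_n \to \Tr \psi(1)$ pointwise, hence $\re \varphi_n \to \Tr \psi(1)$ uniformly on $\Z^2$ by \eqref{eq.T}. Since $\phi_n(u_g)^*\phi_n(u_g) \leq \phi_n(1)$, we conclude from
$$\|\phi_n(u_g) - \psi(u_g)\|_2^2 \leq \Tr \phi_n(1) + \Tr \psi(1) - 2 \re \varphi_n(g) \; . \qedhere$$
\end{proof}

\subsection{Weak mixing}

\begin{lemm}\label{lem.wm}
Let $\rho$ be a projective unitary representation of $\Z^2$ without nonzero finite dimensional invariant subspaces. Then every vector $\zeta$ satisfies
$$\lim_{l \to \infty} \; \sup_{\|\eta\| \leq 1} \; \Av_l |\langle \eta, \rho(g)\zeta \rangle| = 0 \; .$$
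\end{lemm}
\begin{proof}
The unitary representation $\Ad \rho$ on Hilbert--Schmidt operators has no nonzero invariant vector. By the mean ergodic theorem, $T_l := \Av_l \rho(g) \zeta \zeta^* \rho(g)^*$ tends to $0$ in Hilbert--Schmidt norm. Finally, $(\Av_l |\langle \eta, \rho(g)\zeta \rangle|)^2 \leq \langle \eta, T_l \eta \rangle$.
\end{proof}

\subsection{An affine group and a free subgroup}

Let $K = \Q(t_1,t_2,\ldots)$ be the field of rational functions in countably many indeterminates. Denote by $e_1,e_2$ the standard basis of $K^2$ and by $[y,z]$ the determinant of $y,z \in K^2$. Define the countable groups
$$H = \SL(2,K) \; , \qquad V = \bigoplus_{j \geq 0} K^2 \; , \qquad \Gamma = V \rtimes H \; ,$$
where $H$ acts diagonally. Let $V_n$ consist of the $v \in V$ with $v_j = 0$ for all $j > n$, and put $\Gamma_n = V_n \rtimes H$. We write $\Lambda := \Z^2 \subset K^2 = V_0$, so that $\Lambda \rtimes \SL(2,\Z) < \Gamma_0$.

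Every finite dimensional unitary representation of $H$ is trivial, by the following argument of von Neumann and Wigner. An elementary matrix $h$ is conjugate to $h^{j^2}$ for all $j \geq 1$. Taking $j = 2$ shows that the eigenvalues of its image are roots of unity. Taking for $j$ a common order shows that its image is $1$. The elementary matrices generate $H$.

The next lemma uses the classical trick of producing free products by adjoining indeterminates. It is the only reason for not taking $K = \Q$.

\begin{lemm}\label{lem.S}
There is a free subgroup $S < \Gamma_0$ of infinite rank with $S \cap V = \{e\}$ and the following properties.
\begin{enumerate}
\item The set $\{s \gamma s^{-1} \mid s \in S\}$ is infinite for every $\gamma \in \Gamma \setminus \{e\}$.
\item The $S$-orbit of $\gamma S$ in $\Gamma/S$ is infinite for every $\gamma \in \Gamma \setminus S$.
\end{enumerate}
\end{lemm}
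\begin{proof}
Put $K_k = \Q(t_1,\ldots,t_{2k})$ and $z_k = (t_{2k-1},t_{2k})$. Define the nilpotent matrix $\nu_k : y \mapsto [z_k,y] z_k$ and put $s_k = 1 + \nu_k \in H$, so that $s_k^j = 1 + j\nu_k$. Take $q \geq 1$, nonzero integers $j_1,\ldots,j_q$ and $h_0,\ldots,h_q \in \SL(2,K_{k-1})$ with $h_1,\ldots,h_{q-1} \neq \pm 1$. Then $h_0 s_k^{j_1} h_1 \cdots s_k^{j_q} h_q$ is a polynomial in $t_{2k-1},t_{2k}$ whose part of degree $2q$ is
$$j_1 \cdots j_q \; [z_k,h_1 z_k] \cdots [z_k,h_{q-1} z_k] \; h_0 \nu_k h_q \neq 0 \; .$$
So $s_k$ is free from $\PSL(2,K_{k-1})$. By induction, for every $k \geq 1$,
\begin{equation}\label{eq.free}
\PSL(2,K_{k-1}) * \langle s_k \rangle * \langle s_{k+1} \rangle * \cdots \; \subset \; \PSL(2,K) \; .
\end{equation}
Let $S$ be generated by the elements $\gamma_k = (e_1,s_k) \in \Gamma_0$. By \eqref{eq.free}, they are free generators and $S \to \PSL(2,K)$ is injective.

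Fix $\gamma = (v,h) \in \Gamma$ and $k$ such that $\gamma$ has its entries in $K_{k-1}$. Let $j \neq 0$. It suffices to show that $\gamma^{-1}\gamma_k^j \gamma = \gamma_k^j$ implies $\gamma = e$, and that $\gamma^{-1}\gamma_k^j \gamma \in S$ implies $\gamma \in S$.

In the first situation, $h = \pm 1$ by \eqref{eq.free}. If $h = 1$, then $[z_k,v_i] = 0$ for all $i$, so $v = 0$. If $h = -1$, then $\gamma_k^j$ preserves the unique fixed point $v/2$ of the affine action of $\gamma$ on $V$. This is impossible, because $\gamma_k^j$ acts on $V_0/Kz_k$ as the nontrivial translation by $je_1$.

In the second situation, uniqueness of reduced words in \eqref{eq.free} gives $\pm h \in \langle s_1,\ldots,s_{k-1} \rangle$. Multiplying $\gamma$ on the right by an element of $\langle \gamma_1,\ldots,\gamma_{k-1} \rangle$, we may assume that $h = \pm 1$. Then $\gamma^{-1}\gamma_k^j \gamma$ and $\gamma_k^j$ are elements of $S$ with the same linear part. They are thus equal, and we are in the first situation.
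\end{proof}

\section{Proof of Theorem \ref{thm.main}}

Fix a second countable compact group $G$. Take $S$ as in Lemma \ref{lem.S} and a homomorphism $\delta : S \to G$ with dense range. Put $I = \Gamma/S$ and
$$X = \{x : \Gamma \to G \mid x(\gamma s) = x(\gamma)\delta(s) \;\;\text{for all}\;\; \gamma \in \Gamma, s \in S\} \; .$$
A choice of coset representatives identifies $X$ with $G^I$, and we give $X$ the product of the Haar measures. The formulas $(\gamma \cdot x)(\gamma') = x(\gamma^{-1}\gamma')$ and $(r \cdot x)(\gamma') = r x(\gamma')$ define commuting measure preserving actions of $\Gamma$ and $G$. Denote by $\sigma$ and $\alpha$ the corresponding actions on $A := \rL^\infty(X)$. For $J \subset I$, let $A_J \subset A$ consist of the functions that only depend on the coordinates in $J$. Then $\sigma_\gamma(A_J) = A_{\gamma J}$, and disjoint sets give independent subalgebras.

Let $\widehat{K}$ be the compact dual of the discrete additive group $K$. Every family $\theta = (\theta_{ij})_{0 \leq i \leq j}$ in $\widehat{K}$ defines an $H$-invariant bicharacter on $V$, and hence a $2$-cocycle on $\Gamma$,
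$$\Omega\bigl((v,h),(v',h')\bigr) = \prod_{i \leq j} \theta_{ij}([v_i,hv'_j]) \; .$$
We consider the twisted crossed product and the twisted group von Neumann algebra
$$M := A \rtimes_\Omega \Gamma \qquad\text{and}\qquad Q := \rL_\Omega(\Gamma) \subset M \; .$$
So $M$ is generated by $A$ and unitaries $u_\gamma$ satisfying $u_\gamma a u_\gamma^* = \sigma_\gamma(a)$ and $u_\gamma u_{\gamma'} = \Omega(\gamma,\gamma')u_{\gamma\gamma'}$. It carries its usual trace $\tau$ and has separable predual. We extend $\alpha$ to a continuous action $G \actson M$ that fixes $Q$ pointwise. For $v,w \in V$ and $h \in H$, we have $u_{(v,h)} = u_v u_h$, $u_h u_v u_h^* = u_{hv}$ and
\begin{equation}\label{eq.chi}
u_v u_w u_v^* = \chi(v,w) u_w \; , \quad\text{where}\quad \chi(v,w) = \prod_{i \leq j} \theta_{ij}([v_i,w_j] + [v_j,w_i]) \; .
\end{equation}

Put $Q_0 = \rL_\Omega(\Gamma_0)$, $I_n = \Gamma_n/S$ and $N_n = A_{I_n} \rtimes_\Omega \Gamma_n$. The $N_n$ form an increasing sequence with dense union in $M$. It is essential that $N_n$ only depends on the $\theta_{ij}$ with $j \leq n$. The same is then true for the following notion.

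\begin{defi}\label{def.negligible}
A completely positive contraction $\phi : Q_0 \to N_n^m$ is \emph{negligible} if for all $b,b' \in \C^m \ot N_n$ and all $T \in \M_2(K)$,
$$\lim_{l \to \infty} \; \sup_{v \in V_n} \; \Av_l \bigl|\tau\bigl(b'^* \phi(u_g) b \, u_{v+Tg}^*\bigr)\bigr| = 0 \; .$$
Here and below, $g$ runs through $\Lambda$, and $Tg$ is viewed in $V_0$. We equip the set of negligible maps $Q_0 \to N_n^m$ with the topology of $\|\cdot\|_2$-convergence at each $u_\gamma$, $\gamma \in \Gamma_0$. This topology is second countable.
\end{defi}

Let $w^n \in V$ be the vector with coordinates $e_1$ and $e_2$ in positions $n+1$ and $n+2$, and $0$ elsewhere. A negligible map $\phi : Q_0 \to N_n^m$ gives rise to contractions $R_l^\phi$ on $\rL^2(M^m)$,
$$R_l^\phi(\xi) = \Av_l \; \overline{\chi(g,w^n)} \; \phi(u_g) \, \xi \, \phi(u_g)^* \; .$$

\subsubsection*{Assumptions on $\theta$}
\begin{enumerate}
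\item\label{as.1} The homomorphism $\bigoplus_{j \geq 0} K \to \T : (\lambda_j) \mapsto \prod_j \theta_{0j}(\lambda_j)$ is injective.
\item\label{as.2} For all $n$ and $m$, there is a dense set of negligible maps $\phi : Q_0 \to N_n^m$ for which a subsequence of $(R_l^\phi)_l$ tends to $0$ weakly.
\end{enumerate}

\begin{prop}\label{prop.exists}
There exists a family $\theta$ satisfying both assumptions.
\end{prop}

We prove Proposition \ref{prop.exists} in Section \ref{sec.exists}. For the rest of this section, we fix such a $\theta$. Theorem \ref{thm.main} will be deduced from the following statement.

\begin{theo}\label{thm.Q}
Let $p \in M^m$ be a nonzero projection and $\psi : Q \to pM^mp$ a unital $*$-homomorphism. Then $d := \Tr(p)$ is an integer and there is an $m \times d$ matrix $W$ over $M$ such that
$$WW^* = p \; , \quad W^*W = 1 \quad\text{and}\quad \psi(a) = W(1 \ot a)W^* \;\;\text{for all}\;\; a \in Q \; .$$
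\end{theo}

\begin{lemm}\label{lem.eigen}
Every eigenvector of $(\Ad u_g)_{g \in \Lambda}$ in $\rL^2(M)$ is a multiple of $u_w$ for some $w \in V$. Both $\{u_g \mid g \in \Lambda\}$ and $\{u_s \mid s \in S\}$ have trivial commutant in $M$.
\end{lemm}
\begin{proof}
The space $\rL^2(A)$ is the orthogonal direct sum, over finite subsets $F \subset I$, of the spaces $\bigotimes_{i \in F} (\rL^2(A_{\{i\}}) \ominus \C 1)$. These summands are permuted by $\sigma$. So an eigenvector for the restriction of $\sigma$ to a subgroup only depends on the coordinates that have a finite orbit under this subgroup. Since $S \cap V$ is trivial, $\Lambda$ acts freely on $I$, and all eigenvectors of $\sigma|_\Lambda$ are constant. By Lemma \ref{lem.S}, an $S$-invariant function only depends on $x(e)$. It is invariant under right translation by the dense subgroup $\delta(S)$, hence constant.

Let $\xi = \sum_\gamma \xi_\gamma u_\gamma$ be an eigenvector of $(\Ad u_g)_{g \in \Lambda}$. The norm $\|\xi_\gamma\|_2$ is constant on $\Lambda$-conjugacy classes, and these are infinite outside $V$. So $\xi_\gamma = 0$ for $\gamma \notin V$. For $w \in V$, the coefficient $\xi_w$ is zero or an eigenvector of $\sigma|_\Lambda$, and hence scalar. For $g \in \Lambda$, we have
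$$\chi(g,w) = \theta_{00}(2[g,w_0]) \prod_{j \geq 1} \theta_{0j}([g,w_j]) \; .$$
By assumption \ref{as.1}, distinct $w$ give distinct characters of $\Lambda$. This proves the statements about $\Lambda$. In the same way, Lemma \ref{lem.S} shows that an element commuting with all $u_s$ belongs to $A$. It is $S$-invariant, hence scalar.
\end{proof}

Given $\psi$ as in Theorem \ref{thm.Q}, we define a unitary representation of $\Gamma$ on $\cK := p(\C^m \ot \rL^2(M))$ by
$$U_\gamma \xi = \psi(u_\gamma) \, \xi \, u_\gamma^* \; .$$

\begin{lemm}\label{lem.step}
The restriction of $U$ to $\Lambda$ has an eigenvector.
\end{lemm}
\begin{proof}
Assume that it has none. For $T \in \M_2(K)$, consider the projective representation $\rho_T(g)\xi = \psi(u_g) \xi u_{Tg}^*$ of $\Lambda$ on $\cK$. We claim that $\rho_T$ has no invariant subspace of finite dimension $d \geq 1$. By \eqref{eq.chi}, the commutator of $\rho_T(e_1)$ and $\rho_T(e_2)$ is the scalar $\theta_{00}(2 - 2\det T)$. Taking determinants on such a subspace gives $\theta_{00}(2d(1-\det T)) = 1$, so that $T \in H$ by assumption \ref{as.1}. But then $\xi \mapsto \xi u_T$ intertwines $\rho_T$ with $U|_\Lambda$. So $U|_\Lambda$ has a finite dimensional invariant subspace, and hence an eigenvector. This proves the claim.

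Let $E_n : M^m \to N_n^m$ be the trace preserving conditional expectation. For $b,b' \in \C^m \ot N_n$ and $v \in V_n$, we have
$$\bigl|\tau\bigl(b'^* E_n(\psi(u_g)) b \, u_{v+Tg}^*\bigr)\bigr| = |\langle p b' u_v , \rho_T(g) (pb) \rangle| \; .$$
By Lemma \ref{lem.wm}, the maps $E_n \circ \psi|_{Q_0}$ are negligible. They converge pointwise to $\psi$. We can therefore pick negligible maps $\phi_n : Q_0 \to N_n^m$ from the dense sets in assumption \ref{as.2} such that $\|\phi_n(u_\gamma) - \psi(u_\gamma)\|_2 \to 0$ for all $\gamma \in \Gamma_0$. Lemma \ref{lem.uniform} provides an $n$ such that
$$\|\phi_n(u_g) - \psi(u_g)\|_2 \leq \tfrac14 \|p\|_2 \quad\text{for all}\;\; g \in \Lambda \; .$$
Put $Z = \psi(u_{w^n})$. Then $\|Z\| = 1$, $\|Z\|_2 = \|p\|_2$ and $\psi(u_g) Z \psi(u_g)^* = \chi(g,w^n) Z$. It follows that $\|R_l^{\phi_n}(Z) - Z\|_2 \leq \frac12 \|Z\|_2$ for all $l$. So no subsequence of $(R_l^{\phi_n})_l$ tends to $0$ weakly, contradicting the choice of $\phi_n$.
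\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Q}]
For all $\xi,\eta \in \cK$ and $\gamma \in \Gamma$, we have
\begin{equation}\label{eq.inner}
(U_\gamma \xi)^* (U_\gamma \eta) = u_\gamma \, \xi^* \eta \, u_\gamma^* \; .
\end{equation}
If $\xi$ is a unit eigenvector of $U|_\Lambda$, then $\xi^*\xi$ commutes with all $u_g$, $g \in \Lambda$. By Lemma \ref{lem.eigen}, $\xi$ is an isometry in $\C^m \ot M$. Similarly, two vectors in the same eigenspace satisfy $\xi^* \eta = \langle \xi,\eta \rangle 1$. At most $m$ isometries in $\C^m \ot M$ have mutually orthogonal ranges, so the eigenspaces of $U|_\Lambda$ have dimension at most $m$. They are invariant under the abelian group $V$. By Lemma \ref{lem.step}, we thus find a unit vector $\xi$ and a character $\mu$ of $V$ such that $U_v \xi = \mu(v)\xi$ for all $v \in V$.

Put $D = \operatorname{diag}(2,1/2) \in H$. The $m+1$ isometries $U_{D^j}\xi$, $0 \leq j \leq m$, cannot have mutually orthogonal ranges. By \eqref{eq.inner}, we get $\xi^* (U_h \xi) \neq 0$ for some $h = D^j$ with $j \geq 1$. This element of $M$ is an eigenvector of $(\Ad u_v)_{v \in V}$ with character $v \mapsto \mu(h^{-1}v - v)$. By Lemma \ref{lem.eigen}, this character equals $\chi(\,\cdot\,,w)$ for some $w \in V$. The matrix $h^{-1} - 1$ has an inverse $L$, and \eqref{eq.chi} gives
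$$\mu(v) = \chi(Lv,w) = \chi(v,w') \; , \quad\text{where}\;\; w' = \det(L) L^{-1} w \; .$$
So $\xi u_{w'}^*$ is $V$-invariant. The space of $V$-invariant vectors in $\cK$ is therefore nonzero. It is finite dimensional and globally $H$-invariant, so $H$ acts trivially on it.

We have found an isometry $\xi_1 \in p(\C^m \ot M)$ with $\psi(a)\xi_1 = \xi_1 a$ for all $a \in Q$. The projection $p_1 = p - \xi_1\xi_1^*$ commutes with $\psi(Q)$ and has trace $\Tr(p) - 1$. If $p_1 \neq 0$, we repeat the argument for $a \mapsto \psi(a)p_1$. The process stops after $d = \Tr(p)$ steps, and $W = (\xi_1 \; \cdots \; \xi_d)$ is the required matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $P = M^G = A^G \rtimes_\Omega \Gamma$. Since $Q \subset P$, Lemma \ref{lem.eigen} shows that $P$ and $M$ are II$_1$ factors and that $P' \cap M = \C 1$. The action is faithful on $A$, so it is minimal.

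For $\pi \in \Rep(G)$, the unitary $Y_\pi \in \B(H_\pi) \ot A$ given by $Y_\pi(x) = \pi(x(e))^*$ satisfies \eqref{eq.Y}. We have
$$\psi_\pi(u_\gamma) = \pi\bigl(x(e)^{-1}x(\gamma)\bigr) \, (1 \ot u_\gamma) \; , \quad\text{and in particular}\quad \psi_\pi(u_s) = \pi(\delta(s)) \ot u_s \;\;\text{for}\;\; s \in S \; .$$
The maps $x \mapsto x(e)^{-1}x(\gamma)$ separate the $G$-orbits in $X$. So, by the Peter--Weyl theorem, the matrix entries of the algebras $\psi_\pi(Q)$, $\pi \in \Rep(G)$, generate $P$.

Consider a nonzero bimodule $\bim{\psi(P)}{p(\C^m \ot \rL^2(P))}{P}$, with $\psi : P \to pP^mp$. Apply Theorem \ref{thm.Q} to $\psi|_Q$ and define $\psi' : P \to M^d : \psi'(a) = W^*\psi(a)W$. Then $\psi'(a) = 1 \ot a$ for all $a \in Q$. We claim that this holds for all $a \in P$. Fix $\pi$ and define the unital $*$-homomorphism
$$\beta : Q \to \B(H_\pi) \ot \M_d(\C) \ot M : \beta(a) = (Y_\pi^*)_{13} \; (\id \ot \psi')(\psi_\pi(a)) \; (Y_\pi)_{13} \; .$$
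By Theorem \ref{thm.Q}, there is a unitary $W'$ such that $\beta(a) = W'(1 \ot 1 \ot a)W'^*$. Since $\psi_\pi(u_s) \in \B(H_\pi) \ot Q$, we have $\beta(u_s) = 1 \ot 1 \ot u_s$ for all $s \in S$. By Lemma \ref{lem.eigen}, the entries of $W'$ are scalar. So $\beta(a) = 1 \ot 1 \ot a$ for all $a \in Q$. This says that $\psi'(b) = 1 \ot b$ for every matrix entry $b$ of $\psi_\pi(Q)$, and the claim follows.

Thus $\psi(a)W = W(1 \ot a)$ for all $a \in P$. Since $\psi$ takes values in $P^m$, the matrix $(\id \ot \alpha_r)(W)$ satisfies the same equation and has the same range projection $p$. Because $P' \cap M = \C 1$, we get
$$(\id \ot \alpha_r)(W) = W(\rho(r) \ot 1) \quad\text{for all}\;\; r \in G \; ,$$
where $\rho$ is a continuous unitary representation of $G$ on $\C^d$. The map $\xi \mapsto W^*\xi$ is then a bimodular unitary from $p(\C^m \ot \rL^2(P))$ onto $\cH(\rho) = \Mor(H_{\overline{\rho}},\rL^2(M))$. The remaining assertions follow from Proposition \ref{prop.functor}.
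\end{proof}

\section{Proof of Proposition \ref{prop.exists}}\label{sec.exists}

Write $\theta_j = (\theta_{0j},\ldots,\theta_{jj}) \in \Theta_j := \widehat{K}^{j+1}$. All products of the compact groups $\Theta_j$ carry their Haar probability measure. We call a subset of such a product \emph{thin} if it is a Borel null set that depends on only finitely many coordinates.

\begin{lemm}\label{lem.parseval}
Fix $\theta_0,\ldots,\theta_n$ and a negligible map $\phi : Q_0 \to N_n^m$. For every tail $(\theta_j)_{j > n}$ outside a countable union of thin subsets of $\prod_{j > n}\Theta_j$, a subsequence of $(R_l^\phi)_l$ tends to $0$ weakly on $\rL^2(M^m)$.
\end{lemm}
\begin{proof}
Write $N = N_n$ and $R_l = R_l^\phi$. Every double coset of $\Gamma_n$ in $\Gamma$ has a representative $w \in V$ with $w_0 = \cdots = w_n = 0$. Correspondingly, $\rL^2(M^m)$ is the orthogonal direct sum of the $N^m$-$N^m$-bimodules $\cL_w$ of elements with Fourier support in $\Gamma_n w \Gamma_n$. Each $\cL_w$ is invariant under $R_l$.

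We will give a countable total subset of each $\cL_w$, described independently of the tail. For $\xi,\xi'$ in this subset, we will show that $f_l := \langle \xi', R_l \xi \rangle$, as a function of the tail, depends on a finite set of coordinates independent of $l$ and tends to $0$ in $\rL^2$. This suffices. Indeed, along a diagonal subsequence, each of these countably many sequences $(f_l)$ then tends to $0$ outside a thin set, and the $R_l$ are contractions.

Let $E$ be the $K$-vector space of finitely supported matrices $\zeta = (\zeta_{ij})_{i \leq n < j}$. The functions $\theta(\zeta) := \prod_{i \leq n < j} \theta_{ij}(\zeta_{ij})$, $\zeta \in E$, are orthonormal functions of the tail. Whenever $w_0 = \cdots = w_n = 0$, formula \eqref{eq.chi} reads
$$\chi(v,w) = \theta(\kappa_w(v)) \;\;\text{for}\;\; v \in V_n \; , \quad\text{where}\quad \kappa_w : V_n \to E : \kappa_w(v)_{ij} = [v_i,w_j] \; .$$
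The maps $\kappa_w$ are $K$-linear and $\kappa := \kappa_{w^n}$ is injective.

The space $\cL_0 = \rL^2((A \rtimes_\Omega \Gamma_n)^m)$ and its $N^m$-$N^m$-bimodule structure do not depend on the tail. For $\xi,\xi'$ in a countable dense subset, we get $f_l = \Av_l C(g) \theta(-\kappa(g))$, where $C$ is a bounded function on $\Lambda$ that does not depend on the tail. Hence $\|f_l\|_2 \leq \|C\|_\infty / l$. From now on, $w \neq 0$.

\smallskip
{\bf Step 1. A formula for $f_l$.} The sets $I_n$ and $wI_n$ are disjoint. Let $J$ be the complement of their union. Then $A$ is the tensor product of $A_{I_n}$, $A_J$ and $\sigma_w(A_{I_n})$. So the vectors $b \, a u_w c^*$, with $b,c \in \C^m \ot N$ and $a \in A_J$, are total in $\cL_w$. We let $a,b,c$ run through fixed countable $\|\cdot\|_2$-dense sets.

For $B \in N$ and $\gamma \in \Gamma_n$, put $\widehat{B}(\gamma) = \tau(Bu_\gamma^*)$. Denote by $\Sigma = \{(v,h) \in \Gamma_n \mid hw = w\}$ the centralizer of $w$ in $\Gamma_n$. We claim that for $B,B' \in N$ and $a,a' \in A_J$,
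\begin{equation}\label{eq.coeff}
\tau\bigl(u_w^* a'^* B a u_w B'^*\bigr) = \sum_{\gamma = (v,h) \in \Sigma} \widehat{B}(\gamma) \, \overline{\widehat{B'}(\gamma)} \; \tau(a'^* \sigma_\gamma(a)) \; \chi(v,w) \; .
\end{equation}
Both sides are bounded sesquilinear forms in $B,B'$ for $\|\cdot\|_2$. So we may take $B = a_1 u_\gamma$ and $B' = a_2 u_{\gamma'}$, with $a_1,a_2 \in A_{I_n}$ and $\gamma = (v,h)$. The left-hand side vanishes unless $\gamma' = w^{-1}\gamma w = (v + hw - w,h)$. As $\gamma' \in \Gamma_n$, this forces $\gamma = \gamma' \in \Sigma$. In that case $u_\gamma u_w u_\gamma^* = \chi(v,w)u_w$, and the left-hand side equals
$$\chi(v,w) \; \tau\bigl(a_1 \cdot a'^*\sigma_\gamma(a) \cdot \sigma_w(a_2^*)\bigr) \; .$$
Since $\gamma J = J$, the three factors are independent. This proves \eqref{eq.coeff}.

Now take $\xi = b \, a u_w c^*$ and $\xi' = b' a' u_w c'^*$. Apply \eqref{eq.coeff} to $B_g = b'^*\phi(u_g)b$ and $B'_g = c'^*\phi(u_g)c$. We obtain
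\begin{equation}\label{eq.fl}
f_l = \Av_l \sum_{\gamma = (v,h) \in \Sigma} C(g,\gamma) \; \theta\bigl(\kappa_w(v) - \kappa(g)\bigr) \; ,
\end{equation}
where the numbers $C(g,\gamma) = \widehat{B_g}(\gamma) \overline{\widehat{B'_g}(\gamma)} \tau(a'^*\sigma_\gamma(a))$ do not depend on the tail. So $f_l$ only depends on the $\theta_j$ with $j$ in the support of $w$ or $w^n$. By the inequalities of Cauchy--Schwarz and Bessel, there is a constant $C_0$ such that
$$\sum_{\gamma \in \Sigma} |C(g,\gamma)| \leq C_0 \qquad\text{and}\qquad |C(g,\gamma)| \leq C_0 \, |\widehat{B_g}(\gamma)| \qquad\text{for all}\;\; g, \gamma \; .$$
Let $\widehat{f_l}(\zeta)$ be the coefficient of $\theta(\zeta)$ in \eqref{eq.fl}. Then $\sum_\zeta |\widehat{f_l}(\zeta)| \leq C_0$, and Parseval's identity gives $\|f_l\|_2^2 \leq C_0 \sup_\zeta |\widehat{f_l}(\zeta)|$.

\smallskip
{\bf Step 2. The supremum tends to $0$.} Suppose first that $\kappa(\Lambda) \not\subset \kappa_w(V_n)$. Since $\kappa_w(V_n)$ is a vector space, the subgroup $\{g \in \Lambda \mid \kappa(g) \in \kappa_w(V_n)\}$ has rank at most $1$. For a given $\zeta$, all the $g$ contributing to $\widehat{f_l}(\zeta)$ lie in one coset of this subgroup. Such a coset is contained in a line, so it has at most $l$ points in $\{1,\ldots,l\}^2$. Hence $|\widehat{f_l}(\zeta)| \leq C_0/l$.

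Suppose next that $\kappa(\Lambda) \subset \kappa_w(V_n)$. Looking at the row $i = 0$, we see that the linear map $K^2 \ni y \mapsto ([y,w_j])_{j > n}$ has rank $2$. So the $w_j$ span $K^2$. It follows that $\Sigma = V_n$ and that $\kappa_w$ is injective. The other rows of $\kappa(g)$ vanish, so $\kappa_w^{-1} \circ \kappa$ maps $\Lambda$ into $V_0$ and is given by a matrix $T \in \M_2(K)$. Thus $\kappa_w(v) - \kappa(g) = \kappa_w(v - Tg)$, and
$$\sup_{\zeta \in E} |\widehat{f_l}(\zeta)| \leq C_0 \sup_{v \in V_n} \Av_l |\widehat{B_g}(v + Tg)| \; .$$
The right-hand side tends to $0$ because $\phi$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.exists}]
We choose $\theta_0,\theta_1,\ldots$ inductively, together with countable families $\cZ_n$ of thin subsets of $\prod_{j \geq n}\Theta_j$.

For each nonzero $(\lambda_j) \in \bigoplus_j K$, the map $\theta \mapsto \prod_j \theta_{0j}(\lambda_j)$ is a character of infinite order, so its kernel is thin. Let $\cZ_0$ be the family of these kernels.

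Given $\theta_0,\ldots,\theta_{n-1}$ and $\cZ_n$, Fubini's theorem provides a $\theta_n$ at which all sets in $\cZ_n$ have thin sections. The algebra $N_n$ is now determined. For every $m$, choose a countable dense set of negligible maps $Q_0 \to N_n^m$. Let $\cZ_{n+1}$ consist of the sections just mentioned, together with the thin sets that Lemma \ref{lem.parseval} provides for these countably many maps.

A set in $\cZ_n$ depends on finitely many coordinates. After finitely many further steps, its section is a null set that depends on no coordinate, and is thus empty. So, for every $n$, the sequence $(\theta_j)_{j \geq n}$ avoids all sets in $\cZ_n$. This gives assumptions \ref{as.1} and \ref{as.2}.
\end{proof}

\begin{thebibliography}{NPS}\setlength{\itemsep}{0pt}\small

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T).} Cambridge University Press, 2008.

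\bibitem[Co]{Co} A. Connes, A factor of type II$_1$ with countable fundamental group. \emph{J. Operator Theory} {\bf 4} (1980), 151--153.

\bibitem[D1]{D1} S. Deprez, Explicit examples of equivalence relations and II$_1$ factors with prescribed fundamental group and outer automorphism group. arXiv:1010.3612.

\bibitem[D2]{D2} S. Deprez, Type II$_1$ factors with arbitrary countable endomorphism group. arXiv:1301.2618.

\bibitem[DV]{DV} S. Deprez and S. Vaes, A classification of all finite index subfactors for a class of group-measure space II$_1$ factors. arXiv:1002.2129.

\bibitem[FR]{FR} S. Falgui\`eres and S. Raum, Tensor C$^*$-categories arising as bimodule categories of II$_1$ factors. arXiv:1112.4088.

\bibitem[FV]{FV} S. Falgui\`eres and S. Vaes, The representation category of any compact group is the bimodule category of a II$_1$ factor. arXiv:0811.1764.

\bibitem[FIT]{FIT} A. Fern\'andez Quero, A. Ioana and H. Tan, A class of II$_1$ factors without non-trivial crossed product decompositions. arXiv:2606.31929.

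\bibitem[IPP]{IPP} A. Ioana, J. Peterson and S. Popa, Amalgamated free products of weakly rigid factors and calculation of their symmetry groups. \emph{Acta Math.} {\bf 200} (2008), 85--153.

\bibitem[IPV]{IPV} A. Ioana, S. Popa and S. Vaes, A class of superrigid group von Neumann algebras. \emph{Ann. of Math.} {\bf 178} (2013), 231--286.

\bibitem[NPS]{NPS} R. Nicoara, S. Popa and R. Sasyk, On II$_1$ factors arising from $2$-cocycles of w-rigid groups. arXiv:math/0401139.

\bibitem[NV]{NV} S. Novac and S. Vaes, Outer automorphism groups of III$_1$ factors. arXiv:2612.03926.

\bibitem[P1]{P1} S. Popa, Correspondences. INCREST preprint, 1986.

\bibitem[P2]{P2} S. Popa, Some computations of $1$-cohomology groups and construction of non-orbit-equivalent actions. \emph{J. Inst. Math. Jussieu} {\bf 5} (2006), 309--332.

\bibitem[PV]{PV} S. Popa and S. Vaes, W$^*$-rigidity paradigms for embeddings of II$_1$ factors. arXiv:2102.01664.

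\bibitem[Ro]{Ro} J.E. Roberts, Cross products of von Neumann algebras by group duals. \emph{Symposia Mathematica} {\bf XX} (1976), 335--363.

\bibitem[V1]{V1} S. Vaes, Factors of type II$_1$ without non-trivial finite index subfactors. \emph{Trans. Amer. Math. Soc.} {\bf 361} (2009), 2587--2606.

\bibitem[V2]{V2} S. Vaes, Explicit computations of all finite index bimodules for a family of II$_1$ factors. arXiv:0707.1458.

\end{thebibliography}

\end{document}
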